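# Sharp Cooling Thresholds for Simulated Annealing in Hilbert Space

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider a functional on an infinite dimensional Hilbert space which is the sum of a Cameron–Martin energy and a potential $\Psi$. Pillai, Stuart and Thiéry showed that, at fixed temperature, the preconditioned Crank–Nicolson (pCN) algorithm approximates a noisy gradient flow for this functional. They left open whether cooling the algorithm locates global minimizers, one obstacle being that Gibbs measures at different temperatures are mutually singular. We resolve this question for logarithmic schedules $\tau_k\sim c/\log k$, assuming only that $\Psi$ is bounded below and Lipschitz on bounded sets.

For a fixed step size $\delta$ there are two explicit constants $h^*_\delta\le d_\delta$. If $c>d_\delta$, the chain converges in probability to the set of global minimizers. If $h^*_\delta<c<d_\delta$, it never stops moving, but is trapped with positive probability. If $c<h^*_\delta$, it freezes with positive probability, and this can happen for convex problems. For vanishing step sizes the threshold is the mountain-pass depth of the functional, provided that the trajectory is bounded; we give conditions ensuring this. We also prove polynomial error bounds, and show that convergence is robust under mesh refinement.

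## 1 Introduction

Let $C$ be a positive, self-adjoint, trace-class operator on a Hilbert space $\mathcal H$, and suppose that we seek the global minimizers of
$$J(x)=\tfrac12\|C^{-1/2}x\|^2+\Psi(x). \tag{1}$$
Problems of this form include MAP estimation in Bayesian inverse problems [5]. Associated with $J$ are the measures
$$\pi_0^\tau=\mathrm N(0,\tau C),\qquad \frac{d\pi^\tau}{d\pi_0^\tau}(x)\propto e^{-\Psi(x)/\tau},$$
which concentrate near the minimizers as the temperature $\tau$ tends to zero. The pCN algorithm [1,4] samples $\pi^\tau$ using only draws $\xi$ from $\mathrm N(0,C)$ and values of $\Psi$. It applies a Metropolis test to the proposal $y=(1-2\delta)^{1/2}x+\sqrt{2\delta\tau}\,\xi$. Pillai, Stuart and Thiéry [23] proved that, for fixed $\tau$ and $\delta\to0$, the chain converges to the noisy gradient flow
$$dz=-\big(z+C\nabla\Psi(z)\big)\,dt+\sqrt{2\tau}\,dW .$$
They suggested that lowering $\tau$ during the run should locate the global minimizers, and left the analysis open. They also identified an obstacle: the measures $\pi^\tau$ are mutually singular.

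In this paper we carry out that analysis for the algorithm itself, with no diffusion approximation and no truncation of dimension. For schedules $\tau_k\sim c/\log k$ we find the threshold in $c$ which separates success from failure. With fixed step size it is a minimax quantity $d_\delta$, built from the costs of single jumps. With vanishing step size it is the mountain-pass depth $d_0$ of $J$. The two can differ in kind: for the double-well example of [23] we show that $d_0=0<d_\delta$.

On finite state spaces the critical depth was identified by Hajek [13], and Trouvé [25] treats general jump costs. For diffusions in finite dimensions see [3,7,15,20], and [19,26] for rates. Metropolis annealing in $\mathbb R^d$ is studied in [8]. The general state space theory of [10] uses Dobrushin coefficients, which give no information here, since pCN proposals from different points are typically mutually singular. In infinite dimensions, Jacquot [17] studied annealing for continuous-time diffusions. At fixed temperature, dimension-free convergence is known for pCN [12,18] and for Langevin schemes [21]. We know of no earlier convergence theorem for the annealed pCN chain.

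Our strategy is that of Holley, Kusuoka and Stroock [15,16]: prove a Poincaré-type inequality by following paths, and use it to control $L^p$ norms of a density. The difficulty is that the chain has no density to control. We therefore introduce a *shadow chain*. It uses the same noise and the same accept-reject decisions as the algorithm, but is rescaled whenever the temperature changes, so that it does have a density. The shadow obeys a slightly wrong Metropolis rule, with an error proportional to its distance from the true chain. Accepted moves contract this distance, as in the asymptotic couplings of [11,12]. Our main device is to weight the law of the shadow by this distance, so that the contraction pays for the error. This yields the sharp constant.

Section 2 contains notation, Gaussian facts and assumptions. In section 3 we state the theorems and derive them from four lemmas, which are proved in section 4 and the appendix. Section 5 concerns finite dimensional approximation, section 6 gives an example, and section 7 concludes.

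## 2 Preliminaries

### 2.1 Notation

The space $(\mathcal H,\langle\cdot,\cdot\rangle,\|\cdot\|)$ is separable and infinite dimensional, and $B_R$ is its closed ball of radius $R$ about the origin. Distances are measured in $\mathcal H$. The operator $C$ has eigenvalues $\lambda_1^2\ge\lambda_2^2\ge\dots>0$, and $\Pi_N$ is the projection onto its first $N$ eigenvectors.

The Cameron–Martin space $E=C^{1/2}\mathcal H$ has norm $|x|=\|C^{-1/2}x\|$ and inner product $(\cdot,\cdot)$. Closed balls of $E$ are compact in $\mathcal H$, and on them the topology of $\mathcal H$ coincides with the weak topology of $E$. We set $J=+\infty$ off $E$ and write $\mathcal M=\operatorname{argmin}J$.

The letter $L$ denotes a Lipschitz constant of $\Psi$ on a sufficiently large ball, and $K$ denotes a constant independent of time.

### 2.2 Gaussian Measure on Hilbert Space

We use the following standard facts [2,6,22]. For $v\in E$, the series $(v,w)=\sum_j\lambda_j^{-2}v_jw_j$ converges on a linear subspace which contains $E$ and has full measure under every $\pi_0^\tau$.

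- **G1. Cameron–Martin formula.** For $v\in E$ and $\Phi\ge0$,
$$\int\Phi\,d\pi_0^\tau=\int\Phi(v+w)\,e^{-(\frac12|v|^2+(v,w))/\tau}\,\pi_0^\tau(dw).$$
Hence $\pi_0^\tau(v+W)\ge e^{-|v|^2/2\tau}\pi_0^\tau(W)$ for symmetric sets $W$.

- **G2. Fernique's theorem.** If $\xi\sim\mathrm N(0,C)$, then $\mathbb P(\|\xi\|>t)\le Ke^{-t^2/K}$.

- **G3. Large deviations.** Let $\zeta$ be a centred Gaussian vector in a separable Hilbert space. Let $I$ be half its squared Cameron–Martin norm, with $I=\infty$ off its Cameron–Martin space. If $A$ is closed, and $\Phi$ is continuous and bounded below, then
$$\limsup_{\tau\to0}\ \tau\log\mathbb E\big[e^{-\Phi(\sqrt\tau\zeta)/\tau};\sqrt\tau\zeta\in A\big]\le-\inf_A(I+\Phi).$$

- **G4. Ornstein–Uhlenbeck operator.** For $\rho\in(0,1)$ let $T_\rho g(x)=\mathbb E\,g(\rho x+\sqrt{\tau(1-\rho^2)}\,\xi)$. This operator is self-adjoint and positive semidefinite on $L^2(\pi_0^\tau)$, and
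$$\|T_\rho g\|_2^2\le\Big(\int g\,d\pi_0^\tau\Big)^2+\rho^2\|g\|_2^2 .$$
Nelson's inequality $\|T_\rho g\|_{1+\rho^{-2}}\le\|g\|_2$ and Hölder's inequality give
$$\int_\Sigma(T_\rho g)^2\,d\pi_0^\tau\le\pi_0^\tau(\Sigma)^{(1-\rho^2)/2}\,\|g\|_2^2. \tag{2}$$

### 2.3 Assumptions

**Assumptions 1.**

- **A1. Potential:** $\Psi:\mathcal H\to\mathbb R$ is bounded below and Lipschitz on bounded sets.
- **A2. Cooling schedule:** $\beta_k=1/\tau_k>0$ is nondecreasing, $\tau_k\log k\to c\in(0,\infty)$, and $\beta_{k+1}-\beta_k\le k^{-1+o(1)}$.
- **A3. Step sizes:** either $\delta_k=\delta\in(0,\frac12)$ for all $k$ (*fixed steps*), or $\delta_k\in(0,\frac12)$, $\delta_k\to0$ and $\delta_k=k^{-o(1)}$ (*vanishing steps*). In the second case we set $\delta=0$.

These assumptions are in force throughout. The standard example of A2 is $\tau_k=c/\log(k+2)$. Note that $e^{t\beta_k}=k^{t/c+o(1)}$ for fixed $t$.

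The hypotheses of [23] imply A1, with the space $\mathcal H^s$ of that paper as our $\mathcal H$. Under A1 the functional $J$ is continuous on $E$ and has compact sublevel sets in $\mathcal H$. In particular $\mathcal M$ is nonempty and compact.

## 3 Annealing Theorems

### 3.1 Annealed pCN Algorithm

Put $\rho_k=(1-2\delta_k)^{1/2}$ and $s_k=(2\delta_k\tau_k)^{1/2}$. Starting from an arbitrary fixed $x^0\in\mathcal H$, define
$$y^k=\rho_kx^k+s_k\xi^k,\qquad x^{k+1}=\gamma^ky^k+(1-\gamma^k)x^k .$$
Here $\gamma^k$ is the indicator of $\{U^k<\alpha_k(x^k,y^k)\}$, where
$$\alpha_k(x,y)=1\wedge e^{-\beta_k(\Psi(y)-\Psi(x))}.$$
The variables $\xi^k\sim\mathrm N(0,C)$ and $U^k\sim\mathrm{Uniform}(0,1)$ are all independent.

We write $P_k$ for the transition kernel, $Q_k$ for its part corresponding to accepted proposals, and $\bar\alpha_k(x)=Q_k(x,\mathcal H)$. Let $\Omega_R$ be the event that $x^0$ and all the proposals lie in $B_R$.

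### 3.2 Critical Depths

Let $\delta>0$ and $\rho=(1-2\delta)^{1/2}$. The *energy of a jump* between $x,y\in E$ is
$$S_\delta(x,y)=J(x)+\frac{|y-\rho x|^2}{4\delta}+\big(\Psi(y)-\Psi(x)\big)^+=\frac{|x|^2+|y|^2-2\rho(x,y)}{4\delta}+\max\{\Psi(x),\Psi(y)\}.$$
It is symmetric, and we set $S_\delta=\infty$ off $E\times E$. The *holding cost* of $x\in\mathcal H$ is
$$h_\delta(x)=\inf_{g\in E}\Big\{\frac{|g|^2}{4\delta}+\big(\Psi(\rho x+g)-\Psi(x)\big)^+\Big\},\qquad h^*_\delta=\sup_{\mathcal H}h_\delta .$$
The *height* between $x,y\in E$ is
$$V_\delta(x,y)=\inf\Big\{\max_{j<n}S_\delta(x_j,x_{j+1}):\ n\ge1,\ x_0=x,\ x_n=y\Big\}.$$

For $\delta=0$, let $V_0(x,y)$ be the infimum of $\max J$ over polygonal paths in $E$ from $x$ to $y$. We also put $h_0=0$, $S_0(x,x)=J(x)$, and $S_0(x,y)=\infty$ for $x\ne y$.

In both cases we write $V_\delta(x,A)=\inf_{y\in A}V_\delta(x,y)$, and define the *critical depth*
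$$d_\delta=\sup_{x\in E}\big\{V_\delta(x,\mathcal M)-J(x)\big\}\in[0,\infty].$$
Thus $d_0$ is the direct analogue of Hajek's constant. The next proposition, proved in the appendix, relates these quantities.

**Proposition 2 (Comparison of depths).** *Let $\delta\in(0,\frac12)$.*

1. *We have $h_\delta^*\le d_\delta\le d_0+h^*_\delta$ and $d_0\le\liminf_{\delta\to0}d_\delta$. Hence $d_\delta\to d_0$ whenever $h^*_\delta\to0$.*
2. *We have $h^*_\delta\le\sup_x(\Psi(\rho x)-\Psi(x))^+$. Moreover $h^*_\delta>0$ unless $\Psi$ attains its minimum at $0$.*
3. *If $\Psi(tx)\le\Psi(x)+K$ for all $x$ and all $t\in[0,1]$, then $d_0\le K$ and $d_\delta\le2K$.*
4. *If every local minimizer of $J$ on $E$ is global, then $d_0=0$.*

### 3.3 Main Results

**Theorem 3 (Fixed steps).** *Let $\delta>0$. For every starting point the following hold.*

1. *If $c>d_\delta$, then $\operatorname{dist}(x^k,\mathcal M)\to0$ in probability.*
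2. *If $h^*_\delta<c<d_\delta$, then almost surely infinitely many proposals are accepted, but $\liminf_k\operatorname{dist}(x^k,\mathcal M)>0$ with positive probability.*
3. *If $c<h^*_\delta$, then with positive probability the chain remains for ever at one point outside $\mathcal M$.*

**Theorem 4 (Vanishing steps).** *Let $\delta=0$. For every starting point the following hold.*

1. *If $c>d_0$, then $\mathbb P\big(\operatorname{dist}(x^k,\mathcal M)\ge r,\ \sup_i\|x^i\|<\infty\big)\to0$ for every $r>0$.*
2. *If $c<d_0$, then $\liminf_k\operatorname{dist}(x^k,\mathcal M)>0$ with positive probability.*

*The trajectory is almost surely bounded if $\inf_k\delta_k/\tau_k>0$ and either $\Psi$ is globally Lipschitz, or $\Psi$ is $C^2$ with*
$$\|\partial^2\Psi(x)\|\le K(1+\|x\|^2),\qquad\liminf_{\|x\|\to\infty}\frac{\langle\nabla\Psi(x),x\rangle}{\|x\|^2}\ge0. \tag{3}$$

The convergence statements follow from a quantitative bound. Its exponent is the large deviation rate of the equilibrium measures $\pi^{\tau_k}$.

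**Theorem 5 (Rate of convergence).** *Let $\delta\ge0$ and $c>d_\delta$. For every $R$ and every closed $A\subset\mathcal H$,*
$$\limsup_{k\to\infty}\frac{\log\mathbb P(x^k\in A,\ \Omega_R)}{\log k}\le-\frac{\inf_AJ-\min J}{c}.$$

We derive the theorems from four lemmas. The first is proved in section 4.5.

**Lemma 6 (A priori bound).** *Up to a null set, $\bigcup_R\Omega_R$ is the event that the trajectory is bounded. For fixed steps, $\mathbb P(\Omega_R)\to1$ as $R\to\infty$, uniformly in $\Psi$. The boundedness assertion of Theorem 4 holds.*

The following conditions describe a region in which no well above the level $b$ is deeper than $D$.

**Conditions 7.** The set $G\subset\mathcal H$ is closed and bounded, $h^*_\delta\le D<c$, and
$$V_\delta(x,\{J\le b\})\le J(x)+D\qquad\text{for all }x\in G\cap E .$$

Given $b$, we use the finite measures $m_k=e^{-\beta_k(\Psi-b)}\pi_0^{\tau_k}$. The kernel $P_k$ is reversible with respect to $m_k$. The second lemma is proved in the appendix.

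**Lemma 8 (Existence of a trap).** *Let $h^*_\delta<c<d_\delta$. There exist a compact set $\mathcal T\subset E$, a point $\bar x\in\mathcal T$ and numbers $D,r,\kappa>0$ with the following properties. Put $b=J(\bar x)$ and $G=\{x:\operatorname{dist}(x,\mathcal T)\le r\}$. Then $G\cap\mathcal M=\emptyset$, Conditions 7 hold, and*
$$S_\delta(x,y)\ge b+c+\kappa\qquad\text{for all }x\in G,\ y\notin\mathcal T. \tag{4}$$
*If $\delta=0$, then $\bar x$ is a local minimizer of $J$ on $E$.*

We now define the shadow chain. Fix a time $j$ and a pair $(x^j,z^j)$ independent of the noise used from step $j$ onwards. With $r_k=(\tau_{k+1}/\tau_k)^{1/2}\le1$, set for $k\ge j$
$$\tilde z^{k+1}=\gamma^k(\rho_kz^k+s_k\xi^k)+(1-\gamma^k)z^k,\qquad z^{k+1}=r_k\tilde z^{k+1}.$$
The decisions $\gamma^k$ are those of the true chain. The *lag* is $\ell_k=\|x^k-z^k\|$. Since $x^{k+1}-\tilde z^{k+1}=\rho_k^{\gamma^k}(x^k-z^k)$, we have
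$$\ell_{k+1}\le\rho_k^{\gamma^k}\ell_k+(1-r_k)\|x^{k+1}\|,\qquad 1-r_k\le k^{-1+o(1)}. \tag{5}$$

Under Conditions 7 we fix exponents $a,\eta>0$ with
$$D/c<a<1-\eta .$$
We write $n_k=\lceil k^a\rceil$ and $\bar\delta_k=\min_{i\le k}\delta_i=k^{-o(1)}$. Let $\nu_{j,k}$ be the number of acceptances in steps $j,\dots,k-1$. The last two lemmas are proved in sections 4.2 and 4.4.

**Lemma 9 (Lag estimate).** *Assume Conditions 7 and fix $R$. There is $a'>0$ such that, for all large $j$ and any law of $(x^j,z^j)$, the following holds outside an event $\mathcal B_j$ of probability at most $\exp(-j^{a'})$. Whenever $x^j,\dots,x^k\in B_R$,*
$$\nu_{j,k}\ge\lfloor(k-j)/n_k\rfloor,\qquad\ell_k\le e^{-\bar\delta_k\nu_{j,k}}\ell_j+\tfrac12k^{-\eta}.$$

Call a decreasing sequence of adapted events $(\mathcal A_k)_{k\ge j}$ *admissible* if
$$x^k\in B_R,\quad z^k\in G,\quad\ell_k\le k^{-\eta}\quad\text{on }\mathcal A_k,\qquad y^k\in B_R\quad\text{on }\mathcal A_{k+1}.$$
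For such a sequence, define the weighted law
$$\mu_k(\cdot)=\mathbb E\big[1+k^\eta\ell_k\,;\ \mathcal A_k,\ z^k\in\cdot\,\big].$$
The weight lies in $[1,2]$.

**Lemma 10 (Density estimate).** *Assume Conditions 7 and fix $R$, $p\ge2$ and $\varepsilon>0$. For all large $j$, any law of $(x^j,z^j)$ and any admissible sequence, the following holds. If $\mu_j$ has a density $F_j\in L^p(m_j)$, then every $\mu_k$, $k\ge j$, has a density $F_k\in L^p(m_k)$, and*
$$\|F_{k+1}\|_{L^p(m_{k+1})}\le\max\big\{(1-k^{-a})\|F_k\|_{L^p(m_k)},\ k^\varepsilon\big\}.$$

*Proof of Theorem 5.* By Proposition 2, Conditions 7 hold with $G=B_{R+1}$, $b=\min J$ and $D=d_\delta$. Fix $p\ge2$ and $\varepsilon,r,M>0$, and let $k$ be large.

- **Starting the shadow.** Put $j=\lceil k/2\rceil$ and draw $z^j\sim\pi_0^{\tau_j}$ independently of everything else. Let $q=\lceil k^\eta\rceil$, and let $\sigma$ be the first time $t$ with $\nu_{j,t}=q$.

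  By G2 and Lemma 9, the event $\{\|z^j\|>k\}\cup\mathcal B_j$ has probability at most $k^{-M}$. Consider the rest of $\Omega_R$. There $\sigma\le3k/4$, because $qn_k=o(k)$. Moreover $\ell_i\le i^{-\eta}$ for $\sigma\le i\le k$, because $e^{-\bar\delta_kq}(R+k)\le\frac12k^{-\eta}$.

- **A crude density bound.** Fix $t\le3k/4$. The event $\{\sigma=t\}$ is the union of at most $k^q$ patterns of acceptances and rejections. For each pattern, $z^t$ coincides on that pattern with a fixed linear combination of $z^j,\xi^j,\dots,\xi^{t-1}$. This combination has law $\pi_0^{\tau_t}$. Therefore
$$\mathbb P(\sigma=t,\ z^t\in\cdot)\le k^q\pi_0^{\tau_t}.$$
  We discard the values of $t$ with $\mathbb P(\sigma=t)<k^{-M-1}$, at a total cost of $k^{-M}$.

  For each remaining $t$, condition on $\{\sigma=t\}$. Let $\mathcal A_i$, $i\ge t$, be the event that $x^l\in B_R$ and $\ell_l\le l^{-\eta}$ for $t\le l\le i$, and that $y^l\in B_R$ for $t\le l<i$. This sequence is admissible. As $\Psi$ is bounded on $G$, we have $\|F_t\|_p\le\exp(k^{\eta+o(1)})$.

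- **Relaxation.** At least $k/4$ steps remain, and $\eta<1-a$. Lemma 10 therefore gives
$$\|F_k\|_p\le\max\big\{\exp(k^{\eta+o(1)}-k^{1-a}/4),\ k^\varepsilon\big\}=k^\varepsilon .$$
  Let $A^r$ be the closed $r$-neighbourhood of $A$. On $\mathcal A_k$, $x^k\in A$ implies $z^k\in A^r\cap G$. Hölder's inequality and summation over $t$ yield
$$\mathbb P(x^k\in A,\ \Omega_R)\le k^\varepsilon\,m_k(A^r\cap G)^{1-1/p}+2k^{-M}. \tag{6}$$

By G3, $\limsup_k\tau_k\log m_k(A^r)\le b-\inf_{A^r}J$. Since $J$ has compact sublevel sets, $\inf_{A^r}J\to\inf_AJ$ as $r\to0$. Let $p,M\to\infty$ and $\varepsilon,r\to0$. ∎

*Proof of Theorems 3 and 4.*

- **Convergence.** The set $A=\{x:\operatorname{dist}(x,\mathcal M)\ge r\}$ is closed, and $\inf_AJ>\min J$. Part 1 of each theorem follows from Theorem 5 and Lemma 6.

- **Freezing.** Let $\delta>0$ and $c<h^*_\delta$. The function $h_\delta$ is continuous (Lemma 14), and the compact set $\mathcal M$ has empty interior. Hence $\{h_\delta>c\}\setminus\mathcal M$ is open and nonempty. The law of $x^1$ has full support, so it charges this set.

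  For $x$ in this set, G3 gives $\bar\alpha_k(x)\le k^{-h_\delta(x)/c+o(1)}$, which is summable. Also $\bar\alpha_k(x)<1$ for every $k$, because $h_\delta(x)>0$ forces $\Psi(\rho x)>\Psi(x)$. Thus $\prod_{k\ge1}(1-\bar\alpha_k(x))>0$, which proves Theorem 3(3).

For the remaining statements let $h^*_\delta<c<d_\delta$, and take the objects of Lemma 8. For fixed steps, Lemmas 6 and 9 show that almost surely there are infinitely many acceptances. It remains to prove trapping.

- **Flux out of the trap.** Let $A'=\{y:\operatorname{dist}(y,\mathcal T)\ge r/4\}$. We claim that
$$\int_GQ_k(z,A')\,m_k(dz)\le k^{-1-\kappa/c+o(1)}. \tag{7}$$
  For fixed steps, apply G3 to the vector $(\xi,\rho\xi+\sqrt{2\delta}\,\xi')$, where $\xi'$ is an independent copy of $\xi$, with $\Phi(x,y)=\max\{\Psi(x),\Psi(y)\}-b$. Then $I+\Phi=S_\delta-b$, and (4) gives (7).

  For vanishing steps, (4) shows that $J\ge b+c+\kappa$ on $\{z\in G:\operatorname{dist}(z,\mathcal T)\ge r/8\}$, so G3 bounds the contribution of this set. From any other $z\in G$, reaching $A'$ requires a jump of length at least $r/8$. By G2 this has probability at most $Ke^{-\beta_k/(K\delta_k)}$, which is negligible because $m_k(\mathcal H)\le e^{K\beta_k}$.

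- **Starting in the trap.** Choose $p\ge2$ and $\varepsilon>0$ with $(1-1/p)(1+\kappa/c)>1+\varepsilon$. By G2, choose $R$ such that $G\subset B_{R/2}$ and $\sum_k\mathbb P(s_k\|\xi\|>R/2)<\infty$. Let $j$ be large.

  Put $z^j=\bar x+w$, where $w$ has law $\pi_0^{\tau_j}$ conditioned on $\{\|w\|<r',\ |(\bar x,w)|<r'\}$. Since $J(\bar x)=b$, G1 shows that the density of $z^j$ with respect to $m_j$ is at most $2e^{(L+1)r'\beta_j}$. We fix $r'<r/4$ so small that this is at most $j^\varepsilon/2$ for large $j$.

  The true law of $x^j$ has full support. Given $z^j$, draw $x^j$ from that law conditioned on the ball of radius $1/j$ about $z^j$. This *modified* law of $x^j$ is absolutely continuous with respect to the true one.

- **Survival.** Let $\mathcal A_k$ be the event that $\operatorname{dist}(x^i,\mathcal T)\le r/2$ and $\ell_i\le i^{-\eta}$ for $j\le i\le k$, and that $y^i\in B_R$ for $j\le i<k$. The sequence is admissible, $\mathbb P(\mathcal A_j)=1$, and $\|F_j\|_p\le j^\varepsilon$. By Lemma 10, $\|F_k\|_p\le k^\varepsilon$ for all $k\ge j$.

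  There are three ways of leaving $\mathcal A_k$ at step $k$.

  (a) The proposal falls outside $B_R$. The probabilities are summable by the choice of $R$.

  (b) A proposal in $B_R$ with $\operatorname{dist}(y^k,\mathcal T)>r/2$ is accepted. Then the shadow proposal $z'=\rho_kz^k+s_k\xi^k$ lies in $A'$. Also $\alpha_k(x^k,y^k)\le e^{2\beta_kL\ell_k}\alpha_k(z^k,z')\le2\alpha_k(z^k,z')$. By Hölder's inequality and (7), the probability is at most $k^{\varepsilon-(1-1/p)(1+\kappa/c)+o(1)}$, which is summable.

  (c) The lag becomes too large. By Lemma 9 this happens only on $\mathcal B_j$. Indeed $\ell_j\le1/j\le2/k$ when $k\le2j$, while $e^{-\bar\delta_k\nu_{j,k}}\le\exp(-k^{1-a-o(1)})$ when $k>2j$.

For large $j$, therefore, $\mathbb P(\bigcap_k\mathcal A_k)\ge\frac12$ under the modified law. By absolute continuity, the true chain stays in $G$ from time $j$ onwards with positive probability. Since $\operatorname{dist}(G,\mathcal M)>0$, this proves part 2 of both theorems. ∎

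## 4 Key Estimates

We omit the index $k$ when it is fixed. Let $\Gamma$ be the law of $(w,\rho w+s\xi)$, with $w\sim\pi_0^\tau$ independent of $\xi$. Then
$$m(dx)Q(x,dy)=e^{-\beta(\max\{\Psi(x),\Psi(y)\}-b)}\,\Gamma(dx,dy),$$
and the Dirichlet form of $P$ is
$$\mathcal E(f)=\frac12\iint(f(x)-f(y))^2\,m(dx)Q(x,dy).$$

The operator $P$ is positive semidefinite on $L^2(m)$ (compare [24]). Indeed, with $\psi=e^{-\beta(\Psi-b)}$,
$$\langle f,Qf\rangle_m=\int_0^\infty\big\langle f1_{\psi>t},\,T_\rho(f1_{\psi>t})\big\rangle_{\pi_0^\tau}\,dt\ge0,$$
and $P-Q$ is multiplication by a nonnegative function.

### 4.1 Acceptance Probability

**Lemma 11 (Acceptance probability estimate).** *Suppose that $h^*_\delta<\infty$, and fix $R,\varepsilon>0$. For large $k$, we have $\bar\alpha_k\ge e^{-(h^*_\delta+\varepsilon)\beta_k}$ on $B_R$.*

*Proof.* For vanishing steps, the proposal lies within $o(1)$ of $x$ with probability at least $\frac12$, uniformly over $x\in B_R$. The claim follows from A1.

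For fixed steps and $x\in B_R$, choose $g\in E$ with
$$|g|^2/4\delta+(\Psi(\rho x+g)-\Psi(x))^+\le h^*_\delta+\varepsilon/3 .$$
These $g$ form a bounded subset of $E$. By G1, the event $\|s\xi-g\|<r$ has probability at least $\frac12e^{-\beta|g|^2/4\delta}$ for large $k$. On this event the proposal is accepted with probability at least $\exp\big(-\beta[(\Psi(\rho x+g)-\Psi(x))^++Lr]\big)$. Take $r$ with $Lr\le\varepsilon/3$. ∎

### 4.2 Lag Estimate

*Proof of Lemma 9.* Let $\mathcal B_j$ be the event that, for some $i\ge j$, we have $x^i\in B_R$ and the $n_i$ proposals starting from step $i$ are all rejected. Since $h^*_\delta/c<a$, Lemma 11 bounds the probability for a given $i$ by $\exp(-i^{2a'})$, for some $a'>0$. Summing over $i\ge j$ bounds $\mathbb P(\mathcal B_j)$.

Outside $\mathcal B_j$, if $x^j,\dots,x^k\in B_R$, then any $n_k$ consecutive steps between $j$ and $k$ contain an acceptance. This gives the bound on $\nu_{j,k}$. Since $\rho_i\le e^{-\bar\delta_k}$, iterating (5) gives
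$$\ell_k\le e^{-\bar\delta_k\nu_{j,k}}\ell_j+R\sum_{i=j}^{k-1}(1-r_i)\,e^{-\bar\delta_k\lfloor(k-1-i)/n_k\rfloor}.$$
The terms with $i<k/2$ contribute at most $\exp(-k^{1-a-o(1)})$. The others contribute at most $k^{-1+o(1)}n_k/\bar\delta_k=k^{a-1+o(1)}$. As $a-1<-\eta$, the lemma follows. ∎

### 4.3 Defective Poincaré Inequality

**Lemma 12.** *Assume Conditions 7 and fix $\varepsilon>0$. For large $k$, every $f\in L^2(m_k)$ which vanishes outside $G$ satisfies*
$$\|f\|_{L^2(m_k)}^2\le e^{(D+\varepsilon)\beta_k}\,\mathcal E_k(f)+e^{\varepsilon\beta_k}\,\|f\|_{L^1(m_k)}^2 .$$

*Proof.* Subtracting a constant from $\Psi$, we may assume that $b=0$. It suffices to prove the bound with $5\varepsilon$ in place of $\varepsilon$. Put $g=|f|e^{-\beta\Psi/2}$, so that $\|g\|_{L^2(\pi_0^\tau)}=\|f\|_{L^2(m)}$.

We use the following observation twice. Let $y_0,\dots,y_n$ be a random path with $y_0$ fixed, and let $\mathcal G$ be an event of probability at least $\frac12$. The triangle and Cauchy–Schwarz inequalities give
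$$f(y_0)^2\le8n\sum_{j<n}\mathbb E\big[(f(y_j)-f(y_{j+1}))^2;\mathcal G\big]+8\,\mathbb E\big[|f(y_n)|;\mathcal G\big]^2. \tag{8}$$

- **Sets of very small Gaussian measure.** We claim that there is a constant $M$ such that, for large $k$,
$$\int_\Sigma f^2\,dm\le4e^{(D+\varepsilon)\beta}\mathcal E(f)+\tfrac14\|f\|_2^2\qquad\text{whenever }\Sigma\subset G,\ \pi_0^\tau(\Sigma)\le e^{-M\beta}. \tag{9}$$

  *Fixed steps.* From $\bar\alpha(x)f(x)=\int(f(x)-f(y))Q(x,dy)+Qf(x)$ we obtain
$$f(x)^2\le\frac2{\bar\alpha(x)}\int(f(x)-f(y))^2Q(x,dy)+\frac{2\,(Q|f|(x))^2}{\bar\alpha(x)^2}.$$
  Since $\alpha(x,y)\le e^{-\beta(\Psi(y)-\Psi(x))/2}$, we have $e^{-\beta\Psi/2}Q|f|\le T_\rho g$. Lemma 11 and (2) then give
$$\int_\Sigma f^2\,dm\le4e^{(D+\varepsilon)\beta}\mathcal E(f)+2e^{(2D+2\varepsilon-M\delta)\beta}\|f\|_2^2 .$$
  This implies (9) if $M\delta>2D+2\varepsilon$.

  *Vanishing steps.* Let $n=\lceil\tau_k/\delta_k\rceil$ and $t=n\delta_k$, so that $\tau_k\le t\to0$. From $y_0\in G$, run the unadjusted chain $y_{j+1}=\rho y_j+s\xi_j$. The martingale $\rho^{-j}y_j-y_0$ has second moment at most $K\tau t\le Kt^2$ at time $n$. By Doob's inequality there is $K$ such that $\mathcal G=\{\max_{j\le n}\|y_j-y_0\|\le Kt\}$ has probability at least $\frac12$.

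  On $\mathcal G$ we have $|\Psi(y_j)-\Psi(y_0)|\le K_0t$, with $K_0=LK$. Multiply (8) by $e^{-\beta\Psi(y_0)}$ and integrate over $\Sigma$ with respect to $\pi_0^\tau$. Stationarity of the unadjusted chain gives
$$\int_\Sigma f^2\,dm\le16n^2e^{K_0\beta t}\mathcal E(f)+8e^{K_0\beta t}\int_\Sigma(T_{\rho^n}g)^2\,d\pi_0^\tau .$$
  The first coefficient is $e^{o(\beta)}$. Since $1-\rho^{2n}\ge t$ for small $t$, (2) bounds the second term by $8e^{(K_0-M/2)\beta t}\|f\|_2^2$. As $\beta t\ge1$, (9) follows for large $M$.

- **A path from each point.** Let $x\in G\cap E$. We construct a path $x=x_0,\dots,x_n=z$ in $E$ such that, for large $k$,
$$J(z)\le\min\{0,J(x)\},\qquad S_{\delta_k}(x_j,x_{j+1})\le J(x)+D+2\varepsilon,\qquad\beta^2/\delta_k\le n\le k^{o(1)}. \tag{10}$$
  If $J(x)\le0$, take $z=x$. Otherwise Conditions 7 provide a route from $x$ to some $z$ with $J(z)\le0$, of height at most $J(x)+D+\varepsilon$.

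  For fixed steps, choose $y\in E$ with $S_\delta(z,y)\le J(z)+h^*_\delta+\varepsilon$. Append $\lceil\beta^2/\delta\rceil$ round trips $z,y,z$ to the route.

  For vanishing steps, cut each segment of the polygonal route into $\lceil1/\delta_k\rceil$ equal steps. Then rest at $z$ for $\lceil\beta^2/\delta_k\rceil$ steps. Along this path $S_{\delta_k}(x_j,x_{j+1})=J(x_j)+O(\delta_k)$.

  In both cases (10) holds. Moreover there is a finite set $\Lambda_x\subset E$, independent of $k$, with two properties. The points $x_j$ lie in its convex hull. With $g_j=x_{j+1}-\rho x_j$, the vectors $g_j/2\delta_k$ are linear combinations of its elements with bounded coefficients.

- **A cell around each point.** Define the convex symmetric set
$$W=W_x=\{w:\|w\|<r,\ |(v,w)|<r\text{ for all }v\in\Lambda_x\}.$$
  Let $w_0\sim\pi_0^\tau$ and $w_{j+1}=\rho w_j+s\xi_j$. By G1, translating the pair $(w_j,w_{j+1})$ by $(x_j,x_{j+1})$ introduces the factor
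$$\exp\Big(-\beta\Big[\tfrac12|x_j|^2+\frac{|g_j|^2}{4\delta_k}+(x_j,w_j)+\frac{(g_j,w_{j+1}-\rho w_j)}{2\delta_k}\Big]\Big).$$
  When $w_j,w_{j+1}\in2W$, the last two terms in the bracket are $O(r)$. So is the change in $\Psi$ caused by adding $w_j$ or $w_{j+1}$. We may therefore fix $r>0$, depending on $x$ but not on $k$, such that
$$\mathbb E\big[(f(x_j+w_j)-f(x_{j+1}+w_{j+1}))^2;\ w_j,w_{j+1}\in2W\big]\le2e^{(J(x)+D+3\varepsilon)\beta}\mathcal E(f).$$
  By G1 we may also arrange that, for $v\in\{x,z\}$ and $w\in2W$,
$$e^{-(J(v)+\varepsilon)\beta}\le\frac{m(v+dw)}{\pi_0^\tau(dw)}\le e^{-(J(v)-\varepsilon)\beta}.$$

  Fix $w_0\in W$. Each $w_j-\rho^jw_0$ has law $\mathrm N(0,(1-\rho^{2j})\tau C)$, so it lies outside $W$ with probability at most $Ke^{-\beta/K}$. Since $n=e^{o(\beta)}$, the event $\mathcal G=\{w_j\in2W\text{ for all }j\le n\}$ has conditional probability at least $\frac12$.

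  Apply (8) to $y_j=x_j+w_j$ and integrate over $w_0\in W$. The last term of (8) is at most $8(T_{\rho^n}f_z(w_0))^2$, where $f_z=|f(z+\cdot)|1_{2W}$. By G4 and $\rho^{2n}\le e^{-2\beta^2}$,
$$\|T_{\rho^n}f_z\|_{L^2(\pi_0^\tau)}^2\le e^{2(J(z)+\varepsilon)\beta}\|f\|_1^2+e^{-2\beta^2+(J(z)+\varepsilon)\beta}\|f\|_2^2 .$$
  Using $J(z)\le\min\{0,J(x)\}$, we conclude that
$$\int_{x+W_x}f^2\,dm\le16n^2e^{(D+4\varepsilon)\beta}\mathcal E(f)+8e^{3\varepsilon\beta}\|f\|_1^2+8e^{-2\beta^2+2\varepsilon\beta}\|f\|_2^2. \tag{11}$$

- **Covering.** The set $G\cap\{x\in E:\frac12|x|^2\le M+1\}$ is weakly compact in $E$, and the cells $x+W_x$ are relatively open in it. Choose finitely many cells which cover it, and let $\Sigma$ be the part of $G$ outside them.

  Let $v_1,\dots,v_l$ list the elements of the corresponding sets $\Lambda_x$. Up to a null set, $\Sigma$ is the preimage of a closed set under the map $y\mapsto(y,(v_1,y),\dots,(v_l,y))$. Every $y\in\Sigma\cap E$ has $\frac12|y|^2>M+1$. Applying G3 to the Gaussian vector $(\xi,(v_1,\xi),\dots,(v_l,\xi))$ gives $\pi_0^\tau(\Sigma)\le e^{-M\beta}$ for large $k$.

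  Add (9) to the finitely many bounds (11), and absorb the multiples of $\|f\|_2^2$ into the left-hand side. ∎

### 4.4 Density Estimate

*Proof of Lemma 10.* We treat one step, from $k$ to $k+1$, and write $F=F_k$.

- **Contraction of the lag pays for the wrong decisions.** Let $\phi\ge0$ be measurable. By (5), on $\mathcal A_{k+1}$,
$$1+(k+1)^\eta\ell_{k+1}\le(1+\theta_k)\big(1+k^\eta\rho^{\gamma^k}\ell_k\big),\qquad\theta_k=k^{-1+\eta+o(1)}.$$
  Condition on the past, on $\mathcal A_k$, and on a value of $\xi^k$ for which $y^k\in B_R$. Write
$$z=z^k,\quad z'=\rho z+s\xi^k,\quad\alpha=\alpha_k(x^k,y^k),\quad\hat\alpha=\alpha_k(z,z'),\quad\omega=1+k^\eta\ell_k,\quad\chi=k^\eta(1-\rho)\ell_k .$$
  The average of $(1+k^\eta\rho^{\gamma^k}\ell_k)\,\phi(\tilde z^{k+1})$ over $U^k$ equals
$$\omega\big[\hat\alpha\phi(z')+(1-\hat\alpha)\phi(z)\big]+\Big\{\omega(\alpha-\hat\alpha)\big(\phi(z')-\phi(z)\big)-\chi\alpha\phi(z')\Big\}.$$
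  We have $|\log\alpha-\log\hat\alpha|\le2\beta L\ell_k$. For large $k$ this gives $|\alpha-\hat\alpha|\le4\beta L\ell_k\hat\alpha$ and $\alpha\ge\hat\alpha/2$.

  Suppose that $\phi(z')\ge\phi(z)/2$. Then $|\phi(z')-\phi(z)|\le\phi(z')$, so the term in braces is at most
$$\big(8\beta L-\tfrac12k^\eta\delta_k\big)\,\ell_k\,\hat\alpha\,\phi(z'),$$
  which is nonpositive for large $k$. In the opposite case the term in braces is at most $\varepsilon_k\omega\hat\alpha\phi(z)$, where $\varepsilon_k=4\beta Lk^{-\eta}\to0$.

  The resulting upper bound is nonnegative, so we may integrate it over all $\xi^k$. Let $\tilde\mu$ be the image of $(1+\theta_k)^{-1}\mu_{k+1}$ under $z\mapsto z/r_k$. We have shown that
$$\int\phi\,d\tilde\mu\le\int F\,P\phi\,dm+\varepsilon_k\iint F(z)\phi(z)\,1_{\{\phi(z')<\phi(z)/2\}}\,m(dz)Q(z,dz'). \tag{12}$$
  In particular $\tilde\mu$ has a density $\tilde F\le PF+\varepsilon_kF$, and this density lies in $L^p(m)$.

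- **Dissipation.** Put $g=F^{p/2}$, $\tilde g=\tilde F^{p/2}$ and
$$\mathcal D=\iint\big(g(z)-\tilde g(z')\big)^2\,m(dz)P(z,dz').$$
  Since $P$ is positive semidefinite,
$$\mathcal D=\mathcal E(g)+\mathcal E(\tilde g)+\langle g-\tilde g,P(g-\tilde g)\rangle_m\ge\mathcal E(g)+\mathcal E(\tilde g).$$

  Take $\phi=\tilde F^{p-1}$ in (12). For $u,v\ge0$, the weighted arithmetic-geometric mean inequality gives
$$p\,uv^{p-1}\le u^p+(p-1)v^p-(u^{p/2}-v^{p/2})^2 .$$
  Hence $p\int F\,P\phi\,dm\le\|F\|_p^p+(p-1)\|\tilde F\|_p^p-\mathcal D$.

  In the last integral of (12), the indicator forces $\tilde g(z')\le2^{-1/2}\tilde g(z)$. Note that $(1-2^{-1/2})^{-2}<12$. If $F(z)\le\tilde F(z)$, the integrand is at most $\tilde g(z)^2\le12(\tilde g(z)-\tilde g(z'))^2$. Otherwise it is at most $g(z)^2\le12(g(z)-\tilde g(z'))^2$. The integral is therefore at most $24\mathcal E(\tilde g)+12\mathcal D\le36\mathcal D$. For large $k$ we obtain
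$$\|\tilde F\|_p^p\le\|F\|_p^p-(1-36p\varepsilon_k)\mathcal D\le\|F\|_p^p-\tfrac12\mathcal E(g).$$

- **Change of temperature.** Multiplication by $r_k$ maps $\pi_0^{\tau_k}$ to $\pi_0^{\tau_{k+1}}$. The image of $m_k$ therefore has density
$$\exp\big(\beta_{k+1}(\Psi(z)-b)-\beta_k(\Psi(z/r_k)-b)\big)$$
  with respect to $m_{k+1}$. By A1 and A2, this is at most $1+k^{-1+o(1)}$ on $G$, which carries $\mu_{k+1}$. Consequently $F_{k+1}$ exists, and
$$\|F_{k+1}\|_p^p\le(1+k^{-1+\eta+o(1)})\big(\|F\|_p^p-\tfrac12\mathcal E(g)\big). \tag{13}$$

- **Conclusion.** If $\|F\|_p\le k^\varepsilon/2$, then (13) gives $\|F_{k+1}\|_p\le k^\varepsilon$. Suppose instead that $\|F\|_p>k^\varepsilon/2$. Choose $\varepsilon'>0$ with $\varepsilon'<c\varepsilon$ and $D+\varepsilon'<ca$. Since $\|F\|_1\le2$, Hölder's inequality gives
$$\|g\|_1^2\le4\|F\|_p^{p(p-2)/(p-1)}\le\tfrac12e^{-\varepsilon'\beta}\|F\|_p^p$$
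  for large $k$. Lemma 12 now yields $\mathcal E(g)\ge\frac12e^{-(D+\varepsilon')\beta}\|F\|_p^p$. Substitute this into (13). Because $(D+\varepsilon')/c<a<1-\eta$, we get $\|F_{k+1}\|_p\le(1-k^{-a})\|F\|_p$. ∎

### 4.5 A Priori Bound

*Proof of Lemma 6.* Let $Z=\sup_ks_k\|\xi^k\|$. By G2 and A2,
$$\mathbb P(Z>t)\le K\sum_ke^{-t^2\beta_k/K}\to0\qquad\text{as }t\to\infty .$$
Since $\|y^k\|\le\rho_k\|x^k\|+Z$, the first assertion follows. For fixed steps, induction shows that all states and proposals have norm at most $\max\{\|x^0\|,Z/(1-\rho)\}$. This proves the second.

Now assume the hypotheses in the last assertion of Theorem 4. Put $\theta=1/(4\lambda_1^2)$ and $u_k(x)=e^{\theta\beta_k\|x\|^2}$. For the proposal $y$ from $x$, coordinatewise Gaussian integration gives
$$\mathbb E\,u_k(y)\le K_0\exp\Big(\frac{\theta\beta_k\rho_k^2\|x\|^2}{1-\delta_k}\Big)\le K_0\,e^{-\theta\beta_k\delta_k\|x\|^2}u_k(x),\qquad K_0=e^{2\theta\operatorname{Tr}C}.$$

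Since $\tau_k\le K\delta_k$, the noise $w=s_k\xi$ satisfies $\|w\|\le K\delta_k$ with probability at least $\frac12$. For such $w$, and for large $k$ and $\|x\|$, at least one choice of sign gives
$$\Psi(\rho_kx\pm w)-\Psi(x)\le\tfrac12\theta\delta_k\|x\|^2 .$$
This is clear if $\Psi$ is globally Lipschitz. Under (3), we have $\Psi(\rho_kx)-\Psi(x)\le\delta_k\,o(\|x\|^2)$. The sign can be chosen to make $\langle\nabla\Psi(\rho_kx),\pm w\rangle\le0$, and the Taylor remainder is $O(\delta_k^2\|x\|^2)$.

As $\inf_k\beta_k\delta_k>0$, there is $r_0$ such that, for $\|x\|\ge r_0$ and large $k$,
$$\bar\alpha_k(x)\ge\tfrac14e^{-\theta\beta_k\delta_k\|x\|^2/2}\ge K_0e^{-\theta\beta_k\delta_k\|x\|^2}.$$
Since $P_ku_k(x)\le\mathbb E\,u_k(y)+(1-\bar\alpha_k(x))u_k(x)$, it follows that $P_ku_k\le u_k+K_0e^{\theta\beta_kr_0^2}$ everywhere.

The functions $\Phi_k=1\wedge(e^{-\theta\beta_kR^2}u_k)$ decrease with $k$ and equal $1$ outside $B_R$. They satisfy
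$$P_k\Phi_{k+1}\le\Phi_k+K_0e^{-\theta\beta_k(R^2-r_0^2)}.$$
For a fixed large $j$, the supermartingale maximal inequality gives
$$\mathbb P\Big(\sup_{k\ge j}\|x^k\|>R\Big)\le\mathbb E\,\Phi_j(x^j)+K_0\sum_{k\ge j}e^{-\theta\beta_k(R^2-r_0^2)}.$$
The right-hand side tends to zero as $R\to\infty$. ∎

## 5 Finite Dimensional Approximation

Let $x^{k,N}$ be the chain obtained by replacing $\Psi$ with $\Psi_N=\Psi\circ\Pi_N$. Then $\Pi_Nx^{k,N}$ is the annealed pCN algorithm for the $N$-dimensional Galerkin problem. One step size and one schedule serve all fine discretizations.

**Theorem 13 (Robustness under refinement).** *Let $\delta>0$ and $c>d_\delta$. Then $\operatorname{dist}(\Pi_Nx^{k,N},\mathcal M)\to0$ in probability as $k,N\to\infty$, with no restriction on their relative size.*

*Proof.* By Lemma 6 it suffices to work on $\Omega_R$ for a fixed $R$. Let $A=\{x:\operatorname{dist}(x,\mathcal M)\ge2r\}$. We repeat the proof of (6), using $\Psi_N$ in the chain and in $m_k$, and keeping $b$, $D$ and the paths (10) of the original problem.

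The functionals $\Psi_N$ have the same bounds and Lipschitz constants on balls as $\Psi$. The potential enters the proof in only three other places. In each we use $\|(I-\Pi_N)g\|\le\lambda_{N+1}|g|$.

- In Lemma 11, choose $g$ for the point $\Pi_Nx$. Replacing $g$ by $\Pi_Ng$ changes the exponent by $O(\lambda_{N+1})$.
- In (11), only finitely many points of $E$ occur in the paths, and $\Psi_N\to\Psi$ at each of them.
- In (6), for $N\ge N_0$ we have $\Psi_N\ge\Psi-L\|(I-\Pi_{N_0})\,\cdot\|$ on $G$. Hence G3 gives $m_k(A^r\cap G)\le k^{-a''}$ for some $a''>0$, uniformly over $N\ge N_0$, once $N_0$ and $k$ are large.

Take $p=2$ and $\varepsilon<a''/2$. Then $\mathbb P(x^{k,N}\in A,\ \Omega_R)\to0$ as $k\to\infty$, uniformly over all sufficiently large $N$. Finally, $\Pi_N$ is a contraction and converges to the identity uniformly on the compact set $\mathcal M$. ∎

## 6 Example

The numerical experiments in [23] concern
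$$J(x)=\frac12\int_0^1\dot x(t)^2\,dt+\frac\lambda4\int_0^1(x(t)^2-1)^2\,dt,\qquad x\in E=H_0^1(0,1),$$
with $\lambda>0$ and Brownian bridge as reference measure. The quartic potential lies outside the hypotheses of the theorems in [23].

Take for $\mathcal H$ the Sobolev space of order $s\in(\frac14,\frac12)$. It carries the Brownian bridge and embeds in $L^4$, so A1 holds. So does (3), since
$$\langle\nabla\Psi(x),x\rangle=\lambda\int_0^1(x^4-x^2)\,dt\ge-\lambda/4 .$$

By the Chafee–Infante analysis [14, §5.3], every critical point of $J$ other than a global minimizer has a direction of negative second variation. Proposition 2 therefore gives $d_0=0$ and $d_\delta=h^*_\delta$. Moreover
$$\Psi(\rho x)-\Psi(x)=\frac\lambda4(1-\rho^2)\int_0^1\big(2x^2-(1+\rho^2)x^4\big)\,dt\le\frac{\lambda\delta}{4(1-\delta)},$$
and $\Psi$ is not minimal at $0$. Hence
$$0=d_0<d_\delta=h^*_\delta\le\frac{\lambda\delta}{4(1-\delta)} .$$

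With fixed steps, annealing converges for every $c>\lambda\delta/(4(1-\delta))$. It freezes with positive probability for all sufficiently small $c$, even when $\lambda<\pi^2$ and $J$ is strictly convex. With $\delta_k=\min\{\tau_k,\frac14\}$, it converges for every $c>0$.

## 7 Conclusion

- **Optimization.** Gaussian draws and evaluations of $\Psi$ suffice for global minimization of (1) in infinite dimensions, whenever the critical depth is finite. The threshold for logarithmic cooling is an explicit minimax quantity, and convergence persists under mesh refinement. A fixed step size creates a freezing barrier $h^*_\delta$ which is absent from the gradient flow. Vanishing steps remove this barrier and recover the mountain-pass depth.

- **Analysis.** Mutual singularity of the Gibbs measures does not obstruct the method of functional inequalities. It is enough that a nearby process has a density, and that the dynamics contract the distance to it.

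Some questions remain open. We have not decided the critical values $c=h^*_\delta$ and $c=d_\delta$, nor proved a lower bound matching Theorem 5. For vanishing steps, we have proved boundedness of the trajectory only under the additional hypotheses of Theorem 4.

## Appendix A. Proofs of Lemma 8 and Proposition 2

**Lemma 14 (Heights).** *Let $\delta\ge0$.*

1. *The function $h_\delta$ is Lipschitz on bounded subsets of $\mathcal H$, and $\inf_yS_\delta(x,y)=J(x)+h_\delta(x)$ for $x\in E$.*
2. *The function $V_\delta$ is symmetric, and $V_\delta(x,z)\le\max\{V_\delta(x,y),V_\delta(y,z)\}$. For any polygonal path $\Upsilon\subset E$ from $x$ to $y$,*
$$J(x)+h_\delta(x)\le V_\delta(x,y)\le\max_\Upsilon(J+h_\delta).$$
3. *If $x_n,x\in E$ and $x_n\to x$ in $\mathcal H$, then $V_\delta(x_n,x)\le J(x_n)+h_\delta(x_n)+o(1)$.*

*Proof.* For $\delta=0$, parts 1 and 2 are immediate. Let $\delta>0$. Comparison with $g=0$ shows that, for $x$ in a bounded set, the infimum defining $h_\delta(x)$ may be restricted to a bounded subset of $E$. Part 1 follows.

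In part 2 only the last inequality needs proof. For each $z\in\Upsilon$ choose $y_z$ with $S_\delta(z,y_z)<\max_\Upsilon(J+h_\delta)+\varepsilon$. By continuity on $E$, the same bound holds for $S_\delta(z',y_z)$ when $z'$ is near $z$. By compactness, $\Upsilon$ can be subdivided so that any two consecutive points share such a $y_z$. Joining them through $y_z$ gives the required chain.

For part 3, with $\delta\ge0$, apply part 2 to the segment from $x_n$ to $x$. On this segment $\Psi+h_\delta$ varies by $o(1)$. By convexity and lower semicontinuity, $|\cdot|^2\le\max\{|x_n|^2,|x|^2\}\le|x_n|^2+o(1)$ there. ∎

*Proof of Lemma 8.* We omit the subscript $\delta$.

- **Components are compact.** For $x\in E$ and $l\in\mathbb R$, let $\mathcal T(x,l)=\{y:V(x,y)\le l\}$. On this set $J+h\le l$. Hence any sequence $y_n$ in it has a subsequence converging in $\mathcal H$ to some $y\in E$. By Lemma 14(3), $V(y_n,y)\le l+o(1)$, and so $V(x,y)\le l$. Thus $\mathcal T(x,l)$ is compact.

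- **Choice of the trap.** Since $c<d$, there are $x_1\in E$ and $l_1$ with $J(x_1)+c<l_1<V(x_1,\mathcal M)$. The set $\mathcal T_1=\mathcal T(x_1,l_1)$ is disjoint from $\mathcal M$, and it contains $x_1$ because $h^*<c$. Let $\bar x$ minimize $J$ on $\mathcal T_1$, and put $b=J(\bar x)$. Then $b+c<l_1$. If $\delta=0$, the set $\mathcal T_1$ contains an $E$-neighbourhood of $\bar x$, so $\bar x$ is a local minimizer.

  Fix $D_1\in(h^*,c)$. For small $\kappa>0$, every $x\in\mathcal T_1$ with $J(x)\le b+3\kappa$ satisfies $V(x,\{J\le b\})\le J(x)+D_1$. Otherwise a sequence of counterexamples with $J(x_n)\to b$ would have a limit point in $\{J\le b\}$, contradicting Lemma 14(3).

  Choose such a $\kappa$ with $l=b+c+2\kappa\le l_1$, and put $\mathcal T=\mathcal T(\bar x,l)\subset\mathcal T_1$. This set contains $\bar x$. If $x\in\mathcal T$ and $J(x)>b+3\kappa$, then $V(x,\bar x)\le l<J(x)+c-\kappa$. With $D_2=\max\{D_1,c-\kappa\}<c$, we therefore have
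$$V(x,\{J\le b\})\le J(x)+D_2\qquad\text{for all }x\in\mathcal T .$$

- **Thickening.** Fix $D\in(D_2,c)$. Suppose that $x_n\in E$ and $\operatorname{dist}(x_n,\mathcal T)\to0$. Along a subsequence, $x_n\to x\in\mathcal T$. Lemma 14 and lower semicontinuity of $J$ give
$$V(x_n,\{J\le b\})\le\max\{V(x_n,x),\ J(x)+D_2\}\le J(x_n)+D_2+o(1).$$
  Hence Conditions 7 hold for small $r$.

  Suppose in addition that $S(x_n,y_n)<b+c+\kappa$ for some points $y_n$. Then $J(x_n)+h(x_n)<l-\kappa$, so $V(x,x_n)\le l$ for large $n$. Also $V(x_n,y_n)\le l$, so $y_n\in\mathcal T$. This proves (4) for small $r$. Finally, $G\cap\mathcal M=\emptyset$ for small $r$, since $\mathcal T$ and $\mathcal M$ are disjoint compact sets. ∎

*Proof of Proposition 2.*

1. The inequalities $h^*_\delta\le d_\delta\le d_0+h^*_\delta$ follow from Lemma 14 and the density of $E$ in $\mathcal H$. Now fix $x\in E$ and $l>\liminf_{\delta\to0}V_\delta(x,\mathcal M)$. Along a sequence $\delta\to0$ there are chains from $x$ to $\mathcal M$ whose jumps have energy at most $l$. Their points satisfy $J\le l$, and consecutive points are $O(\sqrt\delta)$ apart in $E$. By convexity of $|\cdot|^2$ and A1, we have $J\le l+o(1)$ on the interpolating polygon. Thus $V_0(x,\mathcal M)\le l$, which gives $d_0\le\liminf_{\delta\to0} d_\delta$.

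2. Taking $g=0$ gives the upper bound. If $h^*_\delta=0$, continuity of $\Psi$ gives $\Psi(\rho x)\le\Psi(x)$ for every $x$. Iterating, $\Psi(0)\le\Psi(x)$.

3. Join $x$ to $0$, and $0$ to a global minimizer, by segments. On this path $J\le J(x)+K$, so $d_0\le K$. Parts 1 and 2 then give $d_\delta\le2K$.

4. If $d_0>0$, apply Lemma 8 with $\delta=0$ and any $c\in(0,d_0)$. It produces a local minimizer outside $\mathcal M$. ∎
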